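\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\bn}{\mathbf n}

\begin{document}

\begin{center}
{\large\bf Quantum K theory of isotropic Grassmannians\\ and other zero loci}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

We prove that three-dimensional gauged linear sigma models with a superpotential compute the ambient quantum K theory of zero loci in Grassmannians, whenever their Chern-Simons levels lie in an explicit window. The ring is the Coulomb branch algebra modulo the annihilator of an Euler class. This covers many non-homogeneous spaces, and gives a $\lambda_y$ class presentation of the whole ring for even and odd symplectic Grassmannians. For Fano complete intersections in projective space the window is optimal.

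\tableofcontents

\section{Introduction}

Wilson lines in a three-dimensional $N=2$ gauged linear sigma model (GLSM) are expected to multiply like classes in the quantum K theory \cite{Giv,Lee} of its Higgs branch \cite{JMNT,UY}. For Grassmannians and partial flag manifolds, whose models have no superpotential, this is now a theorem \cite{GMSZ2,HK2}.

A superpotential changes the required Chern-Simons levels. Gu, Mihalcea, Sharpe and Zou \cite{GMSZ} proposed levels for projective hypersurfaces and for symplectic Grassmannians $SG(k,2n)$. They predicted the ring of $SG(k,2n)$ for $k$ odd or $k=n=2$, conjectured a $\lambda_y$ class relation for $LG(n,2n)$, and tested these on $LG(2,4)$ and $LG(3,6)$.

Later work has gone in three directions. On homogeneous spaces, there are presentations for complete flag manifolds beyond type A \cite{KN,BHIKY,Toda} and a study of $SG(2,2n)$ \cite{BPX}. For abelian theories, Huq-Kuruvilla \cite{HK} developed twisted quantum K rings and obtained relations for complete intersections in projective space. For nonabelian theories with a superpotential, mirror theorems are available \cite{GY,Yan,ZZ}, and Kimura, Li and Yan \cite{KLY} derived I-functions and vacuum equations of symplectic and orthogonal Grassmannians from gauge theory. A mirror theorem does not by itself say how the bundles $\wedge^iS$ multiply, and we know of no earlier presentation for general zero loci in $G(k,N)$ with $k\ge2$.

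Here we treat the zero locus $Y\subset G(k,N)$ of a section of any polynomial functor of $S^*$. Theorem~\ref{thm:main} presents the ambient quantum K ring of $Y$ in an explicit window of levels. The window contains every symplectic Grassmannian, so the predictions of \cite{GMSZ} follow, with no parity condition on $k$. It also contains all odd symplectic Grassmannians and, for $N$ as in appendix~\ref{app}, multisymplectic Grassmannians, Fano schemes of intersections of quadrics, and linear sections of Grassmannians. Theorem~\ref{thm:sharp} shows that the window cannot be enlarged for Fano complete intersections in projective space. Theorem~\ref{thm:whitney} gives the whole equivariant ring of even and odd symplectic Grassmannians.

Several ingredients are borrowed. Inserting Wilson lines in vortex sums is familiar from \cite{JMNT,UY,PSZ}, and the telescoping in Lemma~\ref{lem:tel} has counterparts in \cite{HK2,KLY}. Pairing two such sums by localization goes back to \cite{GL}, the use of degree bounds in $q$ to \cite{ACT}, and the Nakayama arguments to \cite{GMSZ2}. Two further steps drive our proof. The shift operator of $\det S$ alone turns out to control all Wilson lines. In addition, a cancellation between vortex sectors gives a larger window than term-by-term estimates do.

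Section~\ref{sect:rev} fixes conventions and lists the results we quote. In section~\ref{sect:main} we state the presentation and illustrate it, and in section~\ref{sect:der} we prove it. Section~\ref{sect:ci} deals with complete intersections in projective space, and section~\ref{sect:sg} with symplectic Grassmannians. Appendix~\ref{app} tabulates the window in examples.

\section{Review and conventions}\label{sect:rev}

\subsection{Basics}

Let $X=G(k,N)$ be the Grassmannian of $k$-planes in $V=\C^N$. Let $x_1,\dots,x_k$ be the K-theoretic Chern roots of the universal subbundle $S$, with elementary symmetric polynomials $e_i$. The diagonal torus $T$ acts on $V$ with characters $t_j$, and $\Lambda=\C[t_1^{\pm1},\dots,t_N^{\pm1}]$. K theory is topological, with complex coefficients. The Novikov variable $Q$ counts Pl\"ucker degree, and $q$ is reserved for rotations of $\mathbb P^1$. We write $(z;q)_m=(z;q)_\infty/(zq^m;q)_\infty$ for $m\in\mathbb Z$, and $|d|=\sum d_a$, $xq^d=(x_aq^{d_a})_a$ for $d\in\mathbb N^k$.

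Let $E$ be obtained from $S^*$ by a polynomial representation of $GL_k$ with no trivial summand. The roots of $E^*$ are monomials $x^w$, where $w\in\mathbb N^k$ runs over the weights with multiplicity. Let $\iota:Y\hookrightarrow X$ be the zero locus of a transverse section, with $\dim Y>0$. Let $H\subset T$ be a subtorus fixing the section, possibly trivial, with representation ring $\Lambda_H$. The ambient part of $QK_H(Y)$ is $QK^{\rm amb}_H(Y)=(\iota^*K_H(X))[[Q]]$.

Define integers $\kappa,\kappa',\nu,r$ by
\begin{gather}
N\sum_a d_a^2-\sum_{a<b}(d_a-d_b)^2-\sum_w(w\cdot d)^2=\kappa\sum_a d_a^2-\kappa'|d|^2,\label{eq:kappa}\\
\nu=N-k+1-\sum_w\binom{w_1+1}{2},\qquad r=N-\sum_w w_1 .
\end{gather}
For $k=1$ only $\kappa-\kappa'$ is determined, and we take $\kappa'=1$. Note that $-K_Y=\mathcal O(r)$.

The GLSM for $Y$ has gauge group $U(k)$, $N$ fundamentals, and one more chiral multiplet, which the superpotential pairs with the section. We take the levels
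\[
k_{SU(k)}=(k-\kappa)/2,\qquad k_{U(1)}=(k\kappa'-\kappa)/2 .
\]
For hypersurfaces and symplectic Grassmannians these are the levels proposed in \cite{GMSZ}. Introduce an auxiliary parameter $\mu$, to be set to $1$ in the end, and put
\[
p(z)=\prod_j(1-z/t_j),\qquad F_a(x;q)=(-1)^{k-1}\frac{x_a^k}{e_k}\prod_w(q\mu x^w;q)_{w_a}.
\]
The Coulomb branch equations are $\beta_a:=p(x_a)-QF_a(x;1)=0$. At $\mu=1$ they read
\begin{equation}\label{eq:bethe}
\prod_j(1-x_a/t_j)=(-1)^{k-1}Q\,\frac{x_a^k}{e_k}\prod_w(1-x^w)^{w_a}.
\end{equation}
The parameter called $q$ in \cite{GMSZ} is $(-1)^{N-r}Q$. From here on, (\ref{eq:bethe}) is simply a definition and no physical argument is used.

Let $R=\Lambda[\mu][e_1,\dots,e_k,e_k^{-1}]$ be the ring of Wilson lines. Let $\mathcal J\subset R[[Q]]$ be the ideal generated by
\begin{equation}\label{eq:ideal}
\sum_a\frac{f_a\,\beta_a}{\prod_{b\ne a}(x_a-x_b)},
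\end{equation}
where $f_1$ is any Laurent polynomial symmetric in $x_2,\dots,x_k$, and $f_a$ is obtained from it by exchanging $x_1$ and $x_a$. The $k$ choices $f_1=1,x_1,\dots,x_1^{k-1}$ suffice. The \emph{Coulomb branch algebra} is $B=R[[Q]]/\mathcal J$. Modulo $Q$ the relations say that $\prod_a(z-x_a)$ divides $p(z)$, so $B/QB=K_T(X)[\mu]$. We write $B_H$ for the specialization to $\mu=1$ and to $H$, and put
\[
\varepsilon_\mu=\prod_w(1-\mu x^w),\qquad \varepsilon=\varepsilon_1 .
\]

\subsection{Review of twisted quantum K theory}

On $\overline M_{0,m}(X,d)$ let $E_d$ be the bundle with fiber $H^0(C,f^*E)$, and let $E_d'$ be the kernel of the surjection $E_d\to\ev_1^*E$. For a class $\xi$ on this space put $[\xi]_d=\ev_{1*}(\lambda_{-\mu}(E_d'^{\,*})\,\xi)$. The Euler-twisted theory of $X$ is given on $K_T(X)[\mu][[Q]]$ by
\begin{gather*}
g(\alpha,\beta)=\chi_T(X,\varepsilon_\mu\alpha\beta),\qquad
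\mathsf G\alpha=\alpha+\sum_{d>0}Q^d[\ev_2^*\alpha]_d,\qquad G(\alpha,\beta)=g(\mathsf G\alpha,\beta),\\
\alpha\star\beta=\mathsf G^{-1}\sum_{d\ge0}Q^d[\ev_2^*\alpha\,\ev_3^*\beta]_d,\qquad
L(\alpha)=\alpha+\sum_{d>0}Q^d\Big[\frac{\ev_2^*\alpha}{1-qL_1}\Big]_d .
\end{gather*}
Here $m=3$ for the product, $m=2$ otherwise, and $L_1$ is the cotangent line. The product $\star$ is commutative and associative \cite{HK}. Let $\mathcal K_-$ consist of the rational functions of $q$ that are regular at $0$ and vanish at $\infty$. Let $[\;\cdot\;]_+$ be the projection along $\mathcal K_-$ to Laurent polynomials. The coefficients of $L(\alpha)-\alpha$ lie in $\mathcal K_-$.

For $\tau\in R$ define the vortex sum $I^\tau=\sum_DQ^DI^\tau_D$ by
\begin{gather*}
I_D^\tau=\sum_{|d|=D}\tau(xq^d)\,h_d\prod_{a\ne b}(qx_a/x_b;q)_{d_a-d_b},\qquad
h_d=\frac{\prod_w(q\mu x^w;q)_{w\cdot d}}{\prod_{a,j}(qx_a/t_j;q)_{d_a}} .
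\end{gather*}
It is evaluated at the $T$-fixed points of $X$, and extended linearly to $\tau$ depending on $q$ and $Q$. We write $I=I^1$. We use four known facts.

\medskip\noindent
(T1) $g\big(L(\alpha)(q),L(\beta)(q^{-1})\big)=G(\alpha,\beta)$.

\medskip\noindent
(T2) The operator $\mathcal A=L^{-1}\circ(\det S)\,q^{Q\partial_Q}\circ L$ preserves $Q$-series whose coefficients are Laurent polynomials in $q$. At $q=1$ it is $\star$-multiplication by the class $\hat P=(\mathcal A1)|_{q=1}$.

\medskip
These are due to Iritani, Milanov and Tonita \cite[section 2]{IMT}. The first follows formally from the WDVV and string equations. For the twisted versions of those equations and of (T2), see \cite[sections 2 and 4.3]{HK}.

\medskip\noindent
(T3) $(1-q)I$ is the value of the twisted permutation-invariant big J-function at the input $\mathbf t=[(1-q)I]_+-(1-q)$. In particular $L(1)=I$ if $\mathbf t=0$. If $\mathbf t=Q^D\mathbf t_D+O(Q^{D+1})$, then $L(1)\equiv I-Q^D\mathbf t_D/(1-q)$ modulo $Q^{D+1}$.

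\medskip
This is the nonabelian quantum Lefschetz theorem; see \cite[section 6]{GY}, \cite[section 6.1]{Yan}, and the twisted wall-crossing formula of \cite{ZZ}. It is written out in \cite{GY} for $E=S^*$, and the same proof covers our $E$. Indeed,
\[
\prod_w(q\mu x^w;q)_{w\cdot d}=\frac{\Gamma(xq^d)}{\Gamma(x)},\qquad
\Gamma(x)=\exp\sum_{m>0}\frac{\mu^mq^m\sum_wx^{mw}}{m(1-q^m)} .
\]
Inserting $\Gamma(xq^d)$ is one of the Weyl-invariant operations that produce values of the untwisted J-function \cite[Theorem 4.1]{GY}. Division by $\Gamma(x)$ is the Adams-Riemann-Roch transformation to the twisted theory \cite{GivXI}. The last assertion of (T3) holds because correlators linear in $\mathbf t$ have positive degree.

\medskip\noindent
(T4) After specializing to $\mu=1$ and to $H$, the map $\iota^*$ intertwines $\star$ and $L$ with those of $Y$, and $G(\alpha,\beta)=G_Y(\iota^*\alpha,\iota^*\beta)$.

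\medskip
To see this, note that $\ev_1$ is smooth. Over $\ev_1^{-1}(Y)$ the induced section of $E_d$ lies in $E'_d$. It cuts out $\overline M_{0,m}(Y,d)$, whose virtual structure sheaf is the Koszul class of that section \cite{Lee,KKP}. Flat base change then gives $\iota^*[\xi]_d=\ev^Y_{1*}(\mathcal O^{\rm vir}\xi)$.

\section{Coulomb branch presentation for zero loci}\label{sect:main}

\subsection{Statement}

We say that $Y$ is \emph{in the window} if
\begin{equation}\label{eq:window}
\kappa\ge1,\qquad \nu\ge2,\qquad\text{and either }\kappa'\le1\text{ or }\kappa\ge k\kappa'.
\end{equation}
Put $\gamma=\nu$ if $\kappa'\le1$, and $\gamma=r/2$ otherwise. Then $\gamma>1$, since in the second case $k\ge2$ and $r=\nu+k-1+\sum_w\binom{w_1}2\ge3$.

\begin{theorem}\label{thm:main}
Let $Y$ be in the window. There is a surjective homomorphism of $\Lambda_H[[Q]]$-algebras
\[
\Phi_Y:B_H\longrightarrow QK_H^{\rm amb}(Y),\qquad e_i\longmapsto\wedge^iS,
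\]
with the following properties.

(a) The Schur polynomial $s_\lambda(x)$ maps to the Schur bundle $\mathbb S_\lambda S$ whenever $\lambda_1<\gamma$.

(b) If no weight $w$ has an entry greater than $1$, then $e_i(x^{-1})\mapsto\wedge^iS^*$ for $i<k$, and $(1-Q)/e_k\mapsto\det S^*$.

(c) If $H$ is trivial, or has finitely many fixed points on $X$, then
\begin{equation}\label{eq:main}
QK_H^{\rm amb}(Y)\;\cong\;B_H/\Ann(\varepsilon).
\end{equation}
\end{theorem}

When $H$ has finitely many fixed points on $X$, the ambient part has full rank, so (\ref{eq:main}) describes the whole localized ring. This applies for instance to the bisymplectic Grassmannians in $G(k,2n)$ with $2n\ge3k-1$.

Condition (\ref{eq:window}) plays the role of the windows of \cite{JMNT,HMSZ} for theories without a superpotential.

\subsection{Example: $LG(2,4)$}

Here $E=\wedge^2S^*$, $\kappa=\nu=2$, $\kappa'=0$ and $\varepsilon=1-e_2$. As section~\ref{sect:sg} shows, the nonequivariant relations of (\ref{eq:main}) are
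\[
e_1(1+e_2)=4e_2,\qquad e_1^2+e_2^2-6e_2+1=Q(1-e_2).
\]
They agree with \cite{GMSZ}. Eliminating $e_1$ gives
\[
(1-e_2)^4=Q(1-e_2)(1+e_2)^2 .
\]
This is also what Theorem~\ref{thm:main} gives for the same space viewed as a quadric in $\mathbb P^4$.

The excluded locus prescription of \cite{GMSZ} inverts $\varepsilon$, and so keeps three of the four solutions. The fourth, at $\varepsilon=0$, accounts for the extra Higgs branch state noted there. The quotient by $\Ann(\varepsilon)$ keeps such solutions, which is why we need no hypothesis of a pure Coulomb branch.

\section{Derivation for general cases}\label{sect:der}

\subsection{Vortex sums with Wilson lines}

Let $\Delta=\prod_{a<b}(x_a-x_b)$. We use the identity
\[
(qz;q)_m(q/z;q)_{-m}=(-z)^mq^{\binom m2}\frac{1-q^mz}{1-z}
\]
for each pair of opposite roots. With $D=|d|$ it gives
\begin{equation}\label{eq:C}
I_D^\tau=\frac1{\Delta(x)}\sum_{|d|=D}C_d\,(\Delta\tau)(xq^d),\qquad
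C_d=(-1)^{(k-1)D}q^{k\sum_a\binom{d_a}2-\binom D2}\frac{x^{kd}}{e_k^D}\,h_d .
\end{equation}

\begin{lemma}\label{lem:tel}
Each element (\ref{eq:ideal}) is the value at $q=1$ of some $\tau\in R[q^{\pm1},Q]$ with $I^\tau=0$.
\end{lemma}

\begin{proof}
Take
\[
\tau=\sum_a\frac{p(x_a)f_a(x)-QF_a(x;q)f_a(x_1,\dots,qx_a,\dots,x_k)}{\prod_{b\ne a}(x_a-x_b)} .
\]
In $\Delta\tau$ the $a$th numerator is multiplied by a polynomial not involving $x_a$. Let $\mathbf 1_a$ be the $a$th unit vector. From (\ref{eq:C}),
\[
C_{d+\mathbf 1_a}\,p(x_aq^{d_a+1})=C_d\,F_a(xq^d;q).
\]
So the $a$th summand telescopes in $d_a$. The term left over at $d_a=0$ contains $p(x_a)$, which vanishes at each fixed point.
\end{proof}

Let $\Quot_D$ be the smooth projective variety of subsheaves $\mathcal S\subset V\otimes\mathcal O_{\mathbb P^1}$ of rank $k$ and degree $-D$. Let $\mathcal E$ be built from $\mathcal S^*$ as $E$ is from $S^*$, and let $\pi$ be the projection to $\Quot_D$. On each $\mathbb P^1$, $\mathcal E$ is a sum of line bundles of nonnegative degree. Hence $\pi_*\mathcal E$ and $\pi_*\mathcal E(-[0])$ are vector bundles.

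\begin{lemma}\label{lem:quot}
For $\tau,\tau'\in R$,
\[
g\big(I^\tau(q),I^{\tau'}(q^{-1})\big)=\sum_DQ^D\chi_{T\times\C^*}\big(\Quot_D,\ \tau(\mathcal S_0)\,\tau'(\mathcal S_\infty)\,\lambda_{-\mu}(\pi_*\mathcal E)^*\big).
\]
In particular each coefficient is a Laurent polynomial in $q$.
\end{lemma}

\begin{proof}
A fixed point of $\Quot_D$ consists of a fixed point $x$ of $X$ and vectors $d,d'$ with $|d|+|d'|=D$. There $\mathcal S=\bigoplus_ax_a\mathcal O(-d_a[0]-d'_a[\infty])$, with fibers $xq^d$ at $0$ and $xq^{-d'}$ at $\infty$. For a character $z$, the class $\lambda_{-1}$ of the dual of $\chi(\mathbb P^1,z^{-1}\mathcal O(m[0]+m'[\infty]))$ is
\[
(1-z)\,(qz;q)_m\,(q^{-1}z;q^{-1})_{m'} .
\]
Apply this to $\pi_*\mathcal E$ and to the tangent space $\chi(\mathcal S^*\otimes V)-\chi(\mathcal S^*\otimes\mathcal S)$, in which the trivial characters cancel. The first factors combine to $\varepsilon_\mu/\lambda_{-1}(T^*_xX)$. The others give the $d$th term of $I^\tau(q)$ and the $d'$th term of $I^{\tau'}(q^{-1})$. The claim is now the localization formula.
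\end{proof}

\subsection{Behavior at $q=0$ and $q=\infty$}

Let $\bn=(n_1<\dots<n_k)$ be integers, $A_\bn(x)=\det(x_a^{n_b})$, and $\ell\ge1$. Put
\[
\Theta_D(\bn)=\sum_{|d|=D}q^{\ell\sum_a\binom{d_a}2}x^{\ell d}A_\bn(xq^d).
\]
Call $d$ \emph{admissible} if no $n_b+\ell i$ with $1\le i\le d_b$ is an entry of $\bn$. In that case the numbers $n_b+\ell i$ with $0\le i<d_b$ are distinct. They form a set $M(d)$ of $|d|$ integers, containing no $m$ for which $m+\ell$ is an entry of $\bn$. The next lemma is a weighted form of the Pieri rule for ribbon strips, compare \cite{LLT}.

\begin{lemma}\label{lem:canc}
$\displaystyle\Theta_D(\bn)=\sum_{|d|=D,\ d\text{ admissible}}q^{\sum_{m\in M(d)}m}\,A_{\bn+\ell d}(x).$
\end{lemma}

\begin{proof}
Let $\theta_m(z)=\sum_{i\ge0}u^iq^{mi+\ell\binom i2}z^{m+\ell i}$, so that $\theta_m=z^m+uq^m\theta_{m+\ell}$. Expanding by rows shows that $\sum_Du^D\Theta_D(\bn)=\det(\theta_{n_b}(x_a))$. Go through the columns in increasing order. If $n_b+\ell i=n_c$ with $i\ge1$ minimal, subtract a multiple of column $c$ so as to truncate $\theta_{n_b}$ to its first $i$ terms. Expanding the result by columns gives the formula.
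\end{proof}

\begin{lemma}\label{lem:inf}
Let $Y$ be in the window, and let no variable occur in $\tau\in R$ with exponent greater than $s$. Then $\deg_qI^\tau_D\le(s-\gamma)D$.
\end{lemma}

\begin{proof}
We have $h_d=\Omega(xq^d)/\Omega(x)$, where
\begin{equation}\label{eq:Omega}
\Omega(x)=\frac{\prod_{a,j}(qx_a/t_j;q)_\infty}{\prod_w(q\mu x^w;q)_\infty}.
\end{equation}
Let $\overline\Omega$ be $\Omega$ with $q,x,t,\mu$ all inverted. It is a symmetric series in $q^{-1}$ and the $x_a^{-1}$, equal to $1+O(q^{-1})$. Extracting the leading monomial from each factor of $h_d$ and using (\ref{eq:kappa}), we find
\begin{equation}\label{eq:Cinf}
C_d=c^De_k^{\kappa'D}x^{-\kappa d}\,q^{-\kappa\sum_a\binom{d_a}2+\kappa'\binom D2-(\nu+k-1)D}\;\frac{\overline\Omega(xq^d)}{\overline\Omega(x)},
\end{equation}
with $c$ independent of $d,x,q$.

Suppose $\kappa'\le1$. Expand the antisymmetric series $\Delta\tau\overline\Omega$ as $\sum_\bn c_\bn(q)A_\bn(x^{-1})$. This converges $q^{-1}$-adically, with $\deg_qc_\bn\le0$ and $n_1\ge-(k-1+s)$. Apply Lemma~\ref{lem:canc} with $\ell=\kappa$ and with $x,q$ inverted. The elements of $M(d)$ are distinct, so their sum is at least $\binom D2-(k-1+s)D$. Therefore
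\[
\deg_qI^\tau_D\le(\kappa'-1)\binom D2+(s-\nu)D\le(s-\gamma)D .
\]

Suppose $\kappa'\ge2$. Since $\Delta(xq^d)$ has degree $\sum_{a<b}\max(d_a,d_b)$, the $d$th term of (\ref{eq:C}) has degree at most
\[
-\tfrac12\Big(\kappa\sum_ad_a^2-\kappa'D^2-\sum_{a<b}|d_a-d_b|\Big)+(s-r/2)D .
\]
The bracket is nonnegative, because $\kappa\ge k\kappa'$ gives $\kappa\sum d_a^2-\kappa'D^2\ge\kappa'\sum_{a<b}(d_a-d_b)^2$.
\end{proof}

At $q=0$ we expand $\Delta\tau\Omega=\sum_\bn c_\bn(q)A_\bn(x)$. Then, with $\ell=k$,
\begin{equation}\label{eq:zero}
I^\tau_D=\frac{(-1)^{(k-1)D}}{e_k^D\,\Delta(x)\Omega(x)}\sum_\bn c_\bn\,q^{-\binom D2}\Theta_D(\bn).
\end{equation}
Each $\Theta_D(\bn)$ is divisible by $\Delta$, so the $q$-expansion of $I_D^\tau$ has coefficients in $K_T(X)[\mu]$. If $\tau$ is a polynomial, then $n_1\ge0$, and Lemma~\ref{lem:canc} shows that $I^\tau_D$ is regular at $q=0$.

\begin{lemma}\label{lem:zero}
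Suppose no weight has an entry greater than $1$. For $D\ge1$ and $1\le i\le k$, both $I_D^{e_i}$ and $I_D-I_{D-1}$ are $O(q^D)$.
\end{lemma}

\begin{proof}
Take $\tau=1$ and $s=0$, or $\tau=e_i$ and $s=1$. In $\Omega$, a monomial of degree $j$ in some variable has coefficient $O(q^j)$. So if $n_k=k-1+j$, then $c_\bn=O(q^{j-s})$. If $j\ge1$, then $j-1\notin M(d)$, whence $\sum_{m\in M(d)}m\ge\binom D2+D-j+1$. Such $\bn$ contribute $O(q^{D+1-s})$ to (\ref{eq:zero}).

The remaining case is $\bn=(0,\dots,k-1)$, which occurs only for $\tau=1$. Now every $d$ is admissible. Terms with $d_1=0$ have $0\notin M(d)$ and contribute $O(q^D)$. The others correspond bijectively to the terms of degree $D-1$, by $d'=(d_2,\dots,d_k,d_1-1)$. Under this bijection $A_{\bn+kd}=(-1)^{k-1}e_kA_{\bn+kd'}$, and the sum over $M(d)$ exceeds that over $M(d')$ by $D-1$. So these terms cancel in $I_D-I_{D-1}$.
\end{proof}

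\subsection{The twisted ring}

Assume from now on in this section that $Y$ is in the window. By Lemma~\ref{lem:inf}, $\deg_qI_D\le-2$ for $D>0$. As $I_D$ is also regular at $0$, (T3) gives $L(1)=I$. Define
\[
\hat\tau=L^{-1}I^\tau .
\]

\emph{The coefficients of $\hat\tau$ are Laurent polynomials in $q$.} Let $\mathbb F$ be the fraction field of $\Lambda[\mu]$ and $K_{\mathbb F}=K_T(X)\otimes_\Lambda\mathbb F$. Since $e_k(xq^d)=q^{|d|}e_k$, for $\tau\in R$ we have
\begin{equation}\label{eq:shift}
\widehat{e_k\tau}=\mathcal A\hat\tau .
\end{equation}
By (T2), the elements $\widehat{e_k^j}=\mathcal A^j1$ lie in $K_{\mathbb F}[q^{\pm1}][[Q]]$. They reduce to $(\det S)^j$ modulo $Q$, and $\det S$ takes distinct values at the fixed points. So for $0\le j<\binom Nk$ they form a basis of this module over $\mathbb F[q^{\pm1}][[Q]]$. By (T1),
\begin{equation}\label{eq:pair}
G\big(\hat\tau(q),\widehat{\tau'}(q^{-1})\big)=g\big(I^\tau(q),I^{\tau'}(q^{-1})\big),
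\end{equation}
and the right side has Laurent polynomial coefficients by Lemma~\ref{lem:quot}. Let $\tau'$ run over the $e_k^j$. The form $G$ is independent of $q$ and nondegenerate modulo $Q$ over $\mathbb F$, so $\hat\tau\in K_{\mathbb F}[q^{\pm1}][[Q]]$.

The expansions of $L$ and $I^\tau$ at $q=0$ have coefficients in $K_T(X)[\mu]$, hence so does $\hat\tau$. We can therefore define a $\Lambda[\mu][[Q]]$-linear map
\[
\Phi:R[[Q]]\to K_T(X)[\mu][[Q]],\qquad\Phi(\tau)=\hat\tau|_{q=1}.
\]

\emph{$\Phi$ induces a ring isomorphism from $B$ to the twisted ring.} It kills $\mathcal J$ by Lemma~\ref{lem:tel}, and it reduces modulo $Q$ to $\tau\mapsto\tau(S)$. So it maps $B$ onto a free module of rank $\binom Nk$. By Nakayama's lemma the complete module $B$ is generated by $\binom Nk$ elements, so $\Phi$ is bijective on $B$. By (\ref{eq:shift}) and (T2), $\Phi(e_k\tau)=\hat P\star\Phi(\tau)$, and $\Phi(1)=1$. After extending scalars to $\mathbb F[[Q]]$, the algebra $B$ is generated by $e_k$. Hence $\Phi$ is multiplicative there, and so, by freeness, on $B$ itself.

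\emph{Identification of classes.} Suppose that $I^\tau-\alpha$ has all coefficients in $\mathcal K_-$, for some $\alpha\in K_T(X)$. Then so does $I^\tau-L(\alpha)=L(\hat\tau-\alpha)$. The lowest nonzero $Q$-coefficient of $\hat\tau-\alpha$ would be a Laurent polynomial in $\mathcal K_-$, which is impossible. Thus $\hat\tau=\alpha$.

By Lemma~\ref{lem:inf} and regularity at $q=0$, this applies to $\tau=s_\lambda$ with $\lambda_1<\gamma$, and in particular to each $e_i$. Under the hypothesis of (b) it applies also to $\tau=e_i(x^{-1})$ with $i<k$, and to $\tau=(1-Q/q)/e_k$. Indeed, for $D\ge1$ the coefficients of $Q^D$ in these two vortex sums are
\[
e_k^{-1}q^{-D}I_D^{e_{k-i}}\qquad\text{and}\qquad e_k^{-1}q^{-D}(I_D-I_{D-1}).
\]
They lie in $\mathcal K_-$ by Lemmas~\ref{lem:inf} and~\ref{lem:zero}. Now specialize and put $\Phi_Y=\iota^*\Phi$. By (T4), this proves all of Theorem~\ref{thm:main} except (c).

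\subsection{The kernel}

Define
\[
\operatorname{Tr}(\tau)=\sum_DQ^D\chi_T\big(\Quot_D,\ \tau(\mathcal S_0)\,\lambda_{-\mu}(\pi_*\mathcal E(-[0]))^*\big).
\]
At $q=1$ we have $\tau'(\mathcal S_\infty)=\tau'(\mathcal S_0)$ and $\pi_*\mathcal E=\mathcal E_0+\pi_*\mathcal E(-[0])$ in K theory. So (\ref{eq:pair}) and Lemma~\ref{lem:quot} give
\begin{equation}\label{eq:trace}
G(\Phi\tau,\Phi\tau')=\operatorname{Tr}(\varepsilon_\mu\tau\tau').
\end{equation}
Thus $\operatorname{Tr}$ kills $\varepsilon_\mu\mathcal J$. For $b\in\mathcal J$ it follows that $\operatorname{Tr}(b)=\operatorname{Tr}((1-\varepsilon_\mu)^mb)$ is divisible by $\mu^m$ for every $m$, so it vanishes. Hence $\operatorname{Tr}$ descends to $B$ and to $B_H$. The form $\operatorname{Tr}(\tau\tau')$ on $B_H$ is perfect, since modulo $Q$ it is the Euler pairing of $X$.

By (\ref{eq:trace}) and (T4), $\varepsilon\tau=0$ in $B_H$ if and only if $\Phi_Y(\tau)$ is $G_Y$-orthogonal to the ambient part. So (c) follows once the classical pairing $\chi(Y,\alpha\beta)$ is nondegenerate on $\iota^*K_H(X)$.

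If $X^H$ is finite, then $K_H(Y)$ is free, and nondegeneracy follows from localization. If $H$ is trivial, consider the family of all transverse zero loci of sections of $E$. Its total space is open in a vector bundle over $X$. By Deligne's invariant cycle theorem \cite[section 4.1]{Del}, $\iota^*H^*(X)$ is exactly the monodromy invariant part of $H^*(Y)$. The monodromy is semisimple \cite[section 4.2]{Del}, so the Poincar\'e pairing is nondegenerate on that part. The Todd class of $Y$ is ambient and invertible, so Riemann-Roch gives the claim. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Complete intersections in projective space}\label{sect:ci}

\subsection{Generalities}

Let $Y\subset\mathbb P^{N-1}$ be a smooth Fano complete intersection of degrees $\ell_1,\dots,\ell_c$ and dimension $n=N-1-c\ge1$, and let $x=\mathcal O(-1)$. Cancelling $(1-x)^c$ from (\ref{eq:bethe}) leaves the polynomial
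\[
\rho(x)=(1-x)^{n+1}-Q\,(1-x)^{-c}\prod_i(1-x^{\ell_i})^{\ell_i}.
\]
We write $\rho_\star$ when it is evaluated with the quantum product. Relations of this kind were predicted in \cite{GMSZ} and studied rigorously in \cite{HK}. The next theorem determines exactly when this one holds.

\begin{theorem}\label{thm:sharp}
We have $\rho_\star(x)=0$ in $QK(Y)$ if and only if $Y$ is in the window, that is,
\[
N\ge\sum_i\ell_i^2\qquad\text{and}\qquad N\ge2+\sum_i\binom{\ell_i+1}2 .
\]
\end{theorem}

For a hypersurface of degree $\ell\ge3$ the condition is $N\ge\ell^2$, and for a quadric it is $N\ge5$. So the relation fails for the cubic threefold, for example.

\subsection{Example: the quadric surface}

On $\mathbb P^1\times\mathbb P^1$ we have $x=x'\star x''$, with $(1-x')^2=(1-x'')^2=Q$. Hence $z=1-x$ satisfies $(z-Q)((z+Q)^2-4Q)=0$. Substituting in $\rho=z^3-Qz(2-z)^2$ gives $\rho_\star(x)=3Qz^2+O(Q^2)$. This agrees with (\ref{eq:fail}) below.

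\subsection{Derivation}

The class $\varepsilon$ is $(1-x)^c$ times a unit of $B_H$, so $\rho\in\Ann(\varepsilon)$. In the window, Theorem~\ref{thm:main} gives $\rho_\star(x)=0$.

For the converse, note that $I_d$ has degree $-\delta(d)$, where
\[
\delta(d)=N\binom{d+1}2-\sum_i\binom{\ell_id+1}2 .
\]
Outside the window, either $\delta(1)\le1$ or $\delta(d)\to-\infty$. So there is a least $D\ge1$ with $\delta(D)\le D$. We restrict everything to $Y$ by (T4), and work modulo $Q^{D+1}$. By (T3), $J:=L(1)\equiv I-Q^D\mathbf t_D/(1-q)$.

Let $\mathcal D=xq^{Q\partial_Q}$ and
\[
\hat\rho=(1-\mathcal D)^{n+1}-Q\,\frac{\prod_i(q\mathcal D^{\ell_i};q)_{\ell_i}}{(1-q\mathcal D)^c}.
\]
The quotient is a polynomial in $q$ and $\mathcal D$. The ratio $I_d/I_{d-1}$ and the identity $(1-x)^{n+1}=0$ show that $\hat\rho I=0$. Hence
\[
\hat\rho J\equiv-Q^D(1-xq^D)^{n+1}\mathbf t_D/(1-q).
\]
Apply $L^{-1}$ and set $q=1$. By (T2),
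\begin{equation}\label{eq:rhoP}
\rho_\star(\hat P)\equiv-(n+1)D\,Q^D(1-x)^nx\,\mathbf t_D(1).
\end{equation}

For $0<d<D$ we have $q^dJ_d\in\mathcal K_-$. So $\mathcal A1\equiv x+Q^Dx\,[q^DJ_D]_+$. As $J_D\in\mathcal K_-$, we may replace $q^D$ by $q^D-1$ here, and obtain
\[
\hat P\equiv x+Q^Dx\,\big(b+D\,\mathbf t_D(1)\big),\qquad b=[(q^D-1)I_D]_+\big|_{q=1}.
\]
Substitute this in (\ref{eq:rhoP}). The terms with $\mathbf t_D$ cancel, leaving
\begin{equation}\label{eq:fail}
\rho_\star(x)\equiv(n+1)\operatorname{rank}(b)\,Q^D(1-x)^n .
\end{equation}
Here $(1-x)^n$ is a nonzero multiple of the class of a point.

It remains to show that $\operatorname{rank}(b)\ne0$. The rank of $I_D$ is $\Pi(q)=\prod_i(q;q)_{\ell_iD}/(q;q)_D^N$, and $\Pi(q)=\pm q^{-\delta(D)}\Pi(q^{-1})$. Expanding at infinity shows that $\pm\operatorname{rank}(b)$ is the coefficient of $u^{D-\delta(D)}$ in
\[
(1+u+\dots+u^{D-1})\,\Pi(u).
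\]
Now $\Pi(u)$ is a product of Gaussian multinomial coefficients and of $(u;u)_D^{-r}$, with $r\ge1$. All its coefficients are therefore positive, and $\operatorname{rank}(b)\neq0$.\qed

\section{Even and odd symplectic Grassmannians}\label{sect:sg}

\subsection{$\lambda_y$ class relations}

Let $Y=SG(k,N)$, $N\ge2k\ge4$, be the variety of $k$-planes isotropic for a skew form of maximal rank. Here $E=\wedge^2S^*$, $\kappa=\nu=N-2k+2$ and $\kappa'=0$, so $Y$ is in the window. For odd $N$ the variety $Y$ is not homogeneous \cite{Mih}.

If $N=2n$, put $\widetilde V=V$ and $\sigma(y)=1$. If $N=2n-1$, the form has a one-dimensional kernel, whose weight we call $t_0$. Adjoin a line $L'$ of weight $t_0^{-1}$ to obtain a symplectic space $\widetilde V=V\oplus L'$, and put $\sigma(y)=1+t_0y$. In both cases $H$ is the maximal torus of $Sp(\widetilde V)$, and $\lambda_y(\widetilde V)=\sigma(y)\lambda_y(V^*)$.

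Put $U(y)=\prod_a(1+y/x_a)$. By Theorem~\ref{thm:main}, $\prod_a(1+yx_a)$ represents $\lambda_y(S)$, and $U(y)$ represents
\begin{equation}\label{eq:U}
\sum_{i<k}y^i\wedge^iS^*+\frac{y^k\det S^*}{1-Q}.
\end{equation}
Let $Z(y)=1+Z_1y+\dots+Z_1y^{2n-2k-1}+y^{2n-2k}$ be palindromic, with indeterminate coefficients $Z_1,\dots,Z_{n-k}$.

\begin{theorem}\label{thm:whitney}
The ring $QK_H(SG(k,N))$ is the quotient of
\[
\Lambda_H[e_1,\dots,e_k,e_k^{-1},Z_1,\dots,Z_{n-k}][[Q]]
\]
by the coefficients of $y$ in
\begin{equation}\label{eq:whit}
\lambda_y(S)\star U(y)\star Z(y)=\lambda_y(\widetilde V)+Q\,\frac{\sigma(y)\,y^{2k}U(1/y)-\sigma(1/y)\,y^{2n-2k+2}U(y)}{1-y^2}
\end{equation}
and, when $N$ is odd, by the single further relation
\begin{equation}\label{eq:odd}
\lambda_{-1/t_0}(S)\star Z(-t_0)=Q .
\end{equation}
The nonequivariant ring is obtained by setting all torus characters to $1$.
\end{theorem}

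\subsection{Example: $LG(n,2n)$}

For $N=2k=2n$ we have $Z=1$. By (\ref{eq:U}), $U(y)=\lambda_y(S^*)+Qy^n/e_n$. Also $y^n\lambda_y(S)/e_n=y^{2n}U(1/y)$. So (\ref{eq:whit}) becomes
\[
\lambda_y(S)\star\lambda_y(S^*)=\lambda_y(V)-Qy^2\,\frac{U(y)-y^{2n}U(1/y)}{1-y^2}.
\]
The last term is $-Q\sum_iR_iy^i$, where $R_i=R_{2n+2-i}$ and
\[
R_i=\wedge^{i-2}S^*+\wedge^{i-4}S^*+\cdots\qquad(i\le n+1).
\]
This is the relation conjectured in \cite{GMSZ}, in equivariant form.

\subsection{Derivation}

Let $W(y)$ be the right side of (\ref{eq:whit}). The numerator of the fraction vanishes at $y=\pm1$, so $W$ is a polynomial. It satisfies $W(0)=1$ and $y^{2n}W(1/y)=W(y)$. Direct substitution gives $W(-x_a)=\sigma(-x_a)\beta_a$.

Put $\zeta=y+1/y$ and $\zeta_a=-x_a-1/x_a$. Then $y^{-n}W$ is a monic polynomial in $\zeta$, and $y^{-k}\lambda_y(S)U(y)=\prod_a(\zeta-\zeta_a)$. The remainder of the first upon division by the second is the interpolation polynomial
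\[
\sum_a(-x_a)^{-n}\sigma(-x_a)\beta_a\prod_{b\ne a}\frac{\zeta-\zeta_b}{\zeta_a-\zeta_b},\qquad
\zeta_a-\zeta_b=\frac{(x_a-x_b)(1-x_ax_b)}{x_ax_b}.
\]
After multiplication by $\varepsilon=\prod_{a<b}(1-x_ax_b)$, its coefficients have the form (\ref{eq:ideal}). By Theorem~\ref{thm:main}(c) the remainder vanishes in $QK_H(Y)$. The quotient defines $Z$, and (\ref{eq:whit}) holds.

For odd $N$, set $y=-t_0$ in (\ref{eq:whit}). Both $\lambda_y(\widetilde V)$ and $\sigma(1/y)$ vanish there, and $\lambda_y(S)U(y)$ is palindromic. We get
\[
U(-1/t_0)\star\big(\lambda_{-1/t_0}(S)\star Z(-t_0)-Q\big)=0 .
\]
Modulo $Q$, the first factor is nonzero at every fixed point of $Y$, since $t_0^{-1}$ is not a weight of $V$. So it is not a zero divisor, and (\ref{eq:odd}) follows.

By the Nakayama argument used for $B$, it remains to check that the relations at $Q=0$ present $K_H(Y)$. At $Q=0$, (\ref{eq:whit}) is the Borel presentation of $K_H(X')$ for $X'=SG(k,2n)$, with $Z=\lambda_y(S^\perp/S)$. This settles even $N$.

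For odd $N$, the left side of (\ref{eq:odd}) is $\lambda_{-1/t_0}(S^\perp)$ up to a unit. This is the Koszul class of $X_0=\{S\supset L'\}\cong SG(k-1,2n-2)$, the zero locus of a regular section of $\operatorname{Hom}(L',\widetilde V/S)$ on $X'$. Now $Y$ is a smooth Schubert variety of $X'$, and $X_0$ is a smooth opposite Schubert variety. They are disjoint, and together they contain all the fixed points. Restriction from $K_H(X')$ to either is surjective.

The ideal generated by $[\mathcal O_{X_0}]$ is therefore spanned by the opposite Schubert classes supported on $X_0$. The quotient by it is free of rank $\#Y^H$ and surjects onto $K_H(Y)$, which is free of the same rank. So the two are isomorphic.\qed

\section{Conclusions}

Within the window (\ref{eq:window}), the Coulomb branch equations of a $U(k)$ theory with a superpotential hold in the quantum K theory of its Higgs branch, and they determine the ambient ring. For even and odd symplectic Grassmannians they determine the whole ring. Two questions are left open. We have not computed products of non-ambient classes on a general zero locus, and we have shown that the window is necessary only for Fano zero loci with $k=1$.

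\appendix
\section{Table of windows}\label{app}

We take $k\ge2$ and write $m'$ for the number of symmetric forms among $m$ bilinear forms.

\begin{center}\small
\begin{tabular}{l|c|c|l}
Equations of $Y$ & $\kappa$ & $\kappa'$ & Window\\ \hline
one skew form & $N-2k+2$ & $0$ & $N\ge2k$\\
one symmetric form & $N-2k-2$ & $0$ & $N\ge2k+3$\\
two skew forms & $N-3k+4$ & $1$ & $N\ge3k-1$\\
one form of each kind & $N-3k$ & $1$ & $N\ge3k+2$\\
two symmetric forms & $N-3k-4$ & $1$ & $N\ge3k+5$\\
$m\ge3$ forms & $N-k-m(k-2)-4m'$ & $m-1$ & $N\ge2m(k-1)+4m'$\\
$c\le2$ hyperplanes & $N-k$ & $c-1$ & $N\ge k+c+1$\\
$c\ge3$ hyperplanes & $N-k$ & $c-1$ & $N\ge ck$
\end{tabular}
\end{center}

For two skew forms, estimating each vortex sector separately would require $N\ge4k-4$. The range $N\ge3k-1$ relies on Lemma~\ref{lem:canc}.

\end{document}
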